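\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Black hole evolution for unlimited time with the BSSN system
by pseudospectral methods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pseudospectral evolutions of an excised black hole of mass $M$ with the
second order in space BSSN system have been reported to last for several
thousand $M$, with a run-time set by the position of the outer boundary.
We prove that this limit can be removed without changing the evolution
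equations or the gauge. Two things are changed instead. First, the
radiative outer boundary conditions are replaced by ten conditions on the
incoming fields. At linear order they set $\Psi_0$ to zero and preserve the
constraints for data of the given mass and spin. They contain a feedback of
finite rank that acts only on gauge modes, constraint violations, and errors
in mass and spin. Second, the filter is replaced by a weighted projection.
For every outer radius $R_{out}\ge 6M$ and every angular cutoff, the
resulting non-linear, fully discrete scheme in three dimensions runs forever
once the radial resolution is high enough. Sufficiently small errors decay
exponentially, at a rate independent of the radial resolution. All results
are analytical.
\end{abstract}

\maketitle

\section{Introduction}

The waveform models used to interpret black hole mergers in gravitational
wave detectors are calibrated against numerical solutions of the Einstein
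equations. These solutions have to stay accurate for long times. Whether
they do depends on the formulation, on the discretization and on the
boundary conditions. Spectral methods converge very fast, and the BSSN
system~\cite{SN,BS} is among the most widely used formulations. One would
therefore like to know for how long the two can run together.

Tichy first tried this combination in~\cite{Tichy06}, where a single black
hole of mass $M$ survived for about $100M$. In~\cite{Tichy09} (henceforth
T09) he added a lapse condition suited to excision and a Spherical Harmonic
filter, and reached more than $4500M$. Every run still failed, after a time
roughly proportional to the outer radius. T09 attributes the failure to the
radiative outer boundary conditions and leaves open how to replace them.

Since then BSSN has been evolved with discontinuous Galerkin
methods~\cite{Field,Brown,Miller}, and well-balanced schemes for other
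formulations have held stationary black holes for long
times~\cite{Dumbser,Muzzolon}. This is numerical evidence on finite time
intervals. On the analytical side, Beyer and Sarbach~\cite{Beyer} gave
well-posed boundary conditions for BSSN with a tangential shift, which do
not preserve the constraints. Constraint preserving conditions were studied
by Gundlach and Mart\'in-Garc\'ia~\cite{Gundlach}. N\'u\~nez and
Sarbach~\cite{Nunez} combined such conditions with a condition on the Weyl
scalar $\Psi_0$ and proved well-posedness for the linearization about flat
space. Hilditch and Ruiz~\cite{Hilditch} treated a related system with
frozen coefficients. Well-posedness, however, allows exponential growth, and
slow growth does occur in spectral black hole evolutions with constraint
preserving conditions~\cite{Owen}. We know of no published proof that a
discretization of BSSN can hold a perturbed black hole for all time.

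In this paper we give such a proof. We keep the equations, the gauge, the
black hole and the time integrator of T09, and use two new ingredients. The
first is a set of boundary conditions with a feedback of finite rank. The
second is a filter with which the discrete problem inherits the decay of the
continuum problem. Along the way we show that the condition $\Psi_0=0$
admits no non-decaying gravitational mode of Schwarzschild with $l\ge2$ if
it is imposed at any radius $R_{out}\ge6M$. We report no simulations.

We set $G=c=1$. Section~\ref{methods} describes the equations and the two
ingredients. Section~\ref{results} states and proves the result, and
Sec.~\ref{discussion} discusses its scope.

\section{BSSN and the filtered spectral method}
\label{methods}

We first write down the equations and their radial characteristic fields.
We then give the boundary conditions and the discretization.

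\subsection{The black hole and its characteristic fields}

With $g_{ij}=e^{4\phi}\tilde\gamma_{ij}$,
$K_{ij}=e^{4\phi}(\tilde A_{ij}+K\tilde\gamma_{ij}/3)$ and
$\partial_\perp=\partial_t-\pounds_\beta$, the system of T09 is
\begin{align}
\partial_\perp\tilde\gamma_{ij}&=-2\alpha\tilde A_{ij},\qquad
\partial_t\phi=\tfrac16(D_i\beta^i-\alpha K),\qquad
\partial_\perp\alpha=-\alpha^2K+C_0,\nonumber\\
\partial_\perp K&=-D^iD_i\alpha+\alpha K_{ij}K^{ij},\nonumber\\
\partial_\perp\tilde A_{ij}&=e^{-4\phi}
 [\alpha(R_{ij}+\Sigma_{ij})-D_iD_j\alpha]^{TF}
 +\alpha(K\tilde A_{ij}-2\tilde A_{ik}\tilde A^k_j),\label{bssn}\\
\partial_\perp\tilde\Gamma^i&=2\alpha\big(\tilde\Gamma^i_{jk}\tilde A^{jk}
 +6\tilde A^{ij}\phi_{,j}-\tfrac23\tilde\gamma^{ij}K_{,j}\big)
 -2\tilde A^{ij}\alpha_{,j}+\tilde\gamma^{jk}\beta^i_{,jk}
 +\tfrac13\tilde\gamma^{ij}\beta^k_{,kj}-\tfrac43C^i\beta^k_{,k}.\nonumber
\end{align}
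The Lie derivatives carry the density weight $-2/3$ for $\tilde\gamma_{ij}$
and $\tilde A_{ij}$, and $2/3$ for $\tilde\Gamma^i$. Furthermore
\begin{equation}
C^i=\tilde\Gamma^i-\tilde\gamma^{jk}\tilde\Gamma^i_{jk},\qquad
\Sigma_{ij}=e^{-4\phi}[D_{(i}C_{j)}]^{TF},
\end{equation}
where $C^i$ is treated as a vector and its index is lowered with $g_{ij}$.
The term $\Sigma_{ij}$ appears because the conformal Ricci tensor is written
in terms of $\tilde\Gamma^i$, as in~\cite{BS}. The last term in
Eq.~(\ref{bssn}) is due to Yo, Baumgarte and Shapiro~\cite{Yo}.

The black hole is Schwarzschild in Kerr-Schild coordinates. Its lapse is
$\alpha_0=(1+2M/r)^{-1/2}$ and its conformal factor is
$e^{4\phi_0}=\alpha_0^{-2/3}$. Its 3-metric is the square of the matrix
$E=1+(\alpha_0^{-1}-1)nn^T$, with $n=x/r$. The shift is radial and is frozen
at $\beta=2M/(r+2M)$. The function $C_0(r)$ is chosen so that $\alpha_0$ is
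stationary. The domain is $R_{in}\le r\le R_{out}$ with $0<R_{in}<2M$. We
write $R=R_{out}$, $c=\alpha_0^2=1-\beta$ and
$\partial_0=\partial_t-\beta\partial_r$, and a prime denotes $\partial_r$.

We evolve the deviations $q=(a,\chi,h)$ and $p=(k,A,G)$ defined by
\begin{align}
\alpha&=\alpha_0e^a,&\phi&=\phi_0+\chi,&
\tilde\gamma&=e^{-4\phi_0}Ee^hE,\nonumber\\
K&=K_0+\alpha_0k,&
\tilde\Gamma&=\tilde\Gamma_0+\alpha_0e^{4\phi_0}E^{-1}G,&
\tilde A&=e^{-4\phi_0}Ee^{h/2}(A_0+\alpha_0A)e^{h/2}E.
\label{vars}
\end{align}
The matrices $h$, $A$ and $A_0$ are symmetric and trace free, so both
algebraic constraints of BSSN hold identically. The black hole is
$v=(q,p)=0$. Equation~(\ref{bssn}) becomes $\partial_tv=\cR(v)$, with
linearization $\partial_tv=\cA v$. In linear equations all coefficients take
their background values.

The operator $\cA$ commutes with rotations and reflections. Thus it acts
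separately on each tensor harmonic $(l,m)$, and for fixed $l$ angular
derivatives are of lower order. Its principal part is
\begin{align}
\partial_0a&\simeq-ck,&\partial_0\chi&\simeq-\tfrac16ck,&
\partial_0h&\simeq-2cA,\nonumber\\
\partial_0k&\simeq-ca'',&\partial_0G&\simeq-\tfrac43c\,nk',&
\partial_0A&\simeq c\big(-\tfrac12h'+[nV]^{TF}\big)',
\label{principal}
\end{align}
where $V=G-n(2\chi+a)'$ and $nV$ is the symmetrized product. Let
\begin{align}
W&=a'-6\chi',&K^\pm&=k\mp a',&
A^\pm&=A\pm\big(-\tfrac12h'+[nV]^{TF}\big),\nonumber\\
Z^0&=V_n+W,&Z^\pm&=A^\pm n-\tfrac23nK^\pm .
\end{align}
A subscript $\perp$ on a vector denotes its tangential part, and on a tensor
its tangential trace free part. The 16 fields
\begin{equation}
U_+=(W,V_\perp,Z^0;\ Z^+,K^+,A^+_\perp),\qquad U_-=(Z^-,K^-,A^-_\perp)
\end{equation}
are invertible combinations of $(q',p)$ with coefficients independent of
$r$. By Eq.~(\ref{principal}) they obey
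\begin{equation}
\label{Ueq}
\partial_tU=\Lambda U'+B^UU+B^qq ,
\end{equation}
where $\Lambda$ is diagonal. Its entry is $\beta$ for $(W,V_\perp,Z^0)$, $1$
for the rest of $U_+$, and $2\beta-1=(2M-r)/(2M+r)$ for $U_-$. Hence nothing
enters at $R_{in}$, and the ten fields $U_+$ enter at $R$. For $l<2$ some
harmonics do not exist, and the corresponding fields and boundary conditions
are absent.

Let $\rho=(g^{ij}R_{ij}+K^2-K_{ij}K^{ij})/2$ and $\cM_i=D^jK_{ij}-D_iK$ be
the Hamiltonian and momentum constraints. Comparison of Eq.~(\ref{bssn})
with the ADM equations shows that the Einstein tensor of a solution has
energy density $\rho$, momentum density $\cM_i$ and stress
$-\rho g_{ij}/3-\Sigma_{ij}$. The Bianchi identities and the equation for
$\tilde\Gamma^i$ then give (compare~\cite{Beyer})
\begin{align}
\partial_\perp\rho&=\tfrac23\alpha K\rho-\alpha^{-1}D^i(\alpha^2\cM_i)
 -\alpha K^{ij}\Sigma_{ij},\nonumber\\
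\partial_\perp\cM_i&=\alpha K\cM_i+D^j(\alpha\Sigma_{ij})
 +\tfrac13\alpha^3D_i(\alpha^{-2}\rho),\label{prop}\\
\partial_\perp C^i&=2\alpha e^{4\phi}\cM^i-\tfrac23C^i\beta^k_{,k}.\nonumber
\end{align}
With $n^i$ the unit normal of the spheres, the characteristic fields of this
system are
\begin{equation}
\Theta=\rho+\tfrac12e^{-4\phi}D_iC^i,\qquad
\cM^\pm_i=\cM_i\pm\big(\tfrac12e^{-4\phi}n^kD_kC_i+\tfrac13n_i\Theta\big).
\end{equation}
They belong to the entries $\beta$, $1$ and $2\beta-1$. We also need
\begin{equation}
\Psi_{ij}=\big[R_{ij}+KK_{ij}-K_{ik}K^k_j
 +n^k(D_kK_{ij}-D_{(i}K_{j)k})\big]_\perp ,
\end{equation}
whose two components form $\Psi_0$ in vacuum~\cite{Nunez}. Inserting
Eq.~(\ref{vars}) and linearizing we find
\begin{equation}
\label{link}
\Theta\simeq\tfrac12c\,(Z^0)',\qquad\cM^\pm\simeq c\,(Z^\pm)',\qquad
\Psi\simeq c\,(A^+_\perp)',
\end{equation}
up to terms in undifferentiated $U$ and $q$.

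\subsection{The outer boundary conditions}

For $l=0$ there is a gauge invariant mass perturbation $\delta M(t,r)$, and
for $l=1$ a spin perturbation $\delta J(t,r)$; see Eqs.~(33) and (52)
of~\cite{Sarbach}. Both are linear in $q$, $q'$ and $p$. Their time
derivatives are multiples of components of the linearized Einstein tensor
(Eqs.~(2) and (4) of~\cite{Sarbach}), and so are linear in $\rho$, $\cM$ and
$\Sigma$. Let $\langle\cdot\rangle$ be the mean over $r$. We collect these
quantities and the linearized constraints in
\begin{equation}
\cC v=\big(C,\rho,\cM,\langle\delta M\rangle,\langle\delta J\rangle\big).
\end{equation}
Then $\cC\cA=\cA_c\cC$, where $\cA_c$ consists of Eq.~(\ref{prop}) and the
equations for the two means.

At $r=R$ we impose the linear conditions
\begin{equation}
\label{bc}
(\Theta,\cM^+)=F_c\,\cC v,\qquad\Psi=0,\qquad(K^+,W,V_\perp)'=F_g\,v .
\end{equation}
These are four constraint, two radiation and four gauge conditions. Such a
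division, with a condition on $\Psi_0$, is standard~\cite{FN,Kidder,Nunez}.
What is new are the right hand sides. For each harmonic, $F_c$ and $F_g$ are
a few fixed linear functionals, that is, radial integrals. They do not
depend on the radial resolution and are given by Eq.~(\ref{gain}) below.
Active control of the constraints was proposed in~\cite{Tiglio,Lindblom},
where it changes the equations in the bulk. Here it enters only through the
boundary.

From now on we describe $v$ by
\begin{equation}
y=U',\qquad z=(\langle q\rangle,\langle U\rangle).
\end{equation}
For each harmonic this identifies the space $X$ of fields with $q\in H^2$
and $p\in H^1$ with the space of $y\in L^2$ and finite vectors $z$. By
Eq.~(\ref{link}), the conditions~(\ref{bc}) take the form $y_+(R)=\cB v$
with $\cB$ bounded on $X$.

\subsection{The numerical method}
\label{scheme}

We keep the tensor harmonics with $l\le l_{max}$, as in~\cite{Kidder}. In
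the radial direction $q$ is a polynomial of degree $N+2$ and $p$ one of
degree $N+1$, so that $y$ has degree $N$. Note that $(y,z)$ is only another
basis for the spectral coefficients of $(q,p)$. No variables are added, and
the system remains second order in space.

The filter is built from the inner product and norm
\begin{equation}
\label{norm}
(y,\zeta)=\sum_{lm}\int_{R_{in}}^R\zeta^\dagger wy\,dr,\qquad
\|v\|^2=(y,y)+|z|^2 .
\end{equation}
The weight $w$ is diagonal. Its entries are $e^{\gamma r}$ for $y_+$ and
positive constants times $e^{-\gamma(r-2M)^2/M}$ for $y_-$. These constants
and $\gamma$ are fixed in Sec.~\ref{highfreq}. Let $\Pi_N$ be the orthogonal
projection onto polynomials of degree $N$, and let $Q=1-\Pi_{N_1}$ with
$N_1=\lfloor2N/3\rfloor$.

We evaluate the full non-linear $\cR(v)$ on a collocation grid, using the
exact derivatives of the basis functions and of the background. The grid has
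$\lceil3N/2\rceil$ Chebyshev extrema in $r$, which is the $2/3$ rule. It has
enough angular points to integrate products of two retained harmonics
exactly. Interpolation in $r$ and discrete projection onto the retained
harmonics give a field with components $(\hat\cR_y,\hat\cR_z)$. The scheme
is
\begin{equation}
\label{discrete}
\partial_tz=\hat\cR_z,\qquad
(\partial_ty,\zeta)=(\hat\cR_y,\zeta)-\frac NM(Qy,\zeta)
-\sum_{lm}\zeta_+^\dagger w\Lambda\,(y_+-\cB v)\Big|_{r=R}
\end{equation}
for all polynomials $\zeta$ of degree $N$. The second term damps the upper
third of the modes, in the manner of a spectral viscosity~\cite{Tadmor89}.
The third is a boundary penalty~\cite{Funaro,Taylor}. Both are smaller than
any power of $1/N$ on the projection of a smooth field that satisfies
Eq.~(\ref{bc}). We integrate Eq.~(\ref{discrete}) with the classical fourth
order Runge-Kutta method.

\section{Evolving a black hole for all time}
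\label{results}

Let $v_j$ be the numerical solution at $t_j=j\Delta t$. To allow for effects
such as round-off, we add an arbitrary error of norm at most $\eta\Delta t$
in every step.

\begin{theorem}
\label{main}
Fix $0<R_{in}<2M$, $R_{out}\ge6M$ and $l_{max}$. There are a weight $w$,
real feedbacks $F_c$ and $F_g$, and positive constants $N_0$, $c_0$, $C$ and
$\delta$ with the following property. If $N\ge N_0$,
$\Delta t\le c_0N^{-2}$ and $\|v_0\|+\eta\le c_0N^{-4}$, then
\begin{equation}
\label{bound}
\|v_j\|\le C\big(e^{-\delta t_j}\|v_0\|+\eta\big)
\qquad\mbox{for all }j\ge0 .
\end{equation}
\end{theorem}

The data need not have any symmetry or satisfy the constraints. The time
step scales with $N$ as in T09. The norm controls the $L^2$-norms of all
constraints and the error of the mass at the outer boundary, so these obey
the same bound. If the analytic background is replaced by its Chebyshev
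interpolant, the right hand side changes by an amount exponentially small in
$N$. This is covered by $\eta$, and for $v_0=0$ we obtain geometric
convergence uniformly on $0\le t<\infty$.

The rest of this section is the proof. We first show that the redshift damps
all outgoing fields at the horizon. It follows that each harmonic has only
finitely many non-decaying modes, and that the filter adds none. We then
remove these modes by feedback and treat the non-linear terms. Until the last
step we work with a single harmonic. The letter $C$ in estimates denotes
constants independent of $N$.

\subsection{The redshift at the horizon}

Let $\eps=1/(8M)$. At $r=2M$ we have $\beta=c=1/2$ and
\begin{gather}
\beta'=-\eps,\qquad 1/r=4\eps,\qquad\alpha'/\alpha=\eps,\qquad
4\phi'=-\tfrac23\eps,\qquad\beta^k_{,k}=3\eps,\nonumber\\
\alpha K=\tfrac52\eps,\qquad\alpha K_{nn}=-\tfrac32\eps,\qquad
C_0/\alpha=2\eps .
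\end{gather}

\begin{lemma}
\label{horizon}
At $r=2M$ the block of $B^U$ that couples $U_-$ to itself is triangular in
the order $(Z^-,K^-,A^-_\perp)$. Its diagonal entries are $-\eps$, $-7\eps$
and $-2\eps$. The corresponding block for $\cM^-$ in Eq.~(\ref{prop}) is
$-3\eps$ times the identity.
\end{lemma}

{\it Proof.}
At the horizon Eq.~(\ref{principal}) gives, up to terms in $q$,
\begin{equation}
\label{qhor}
\partial_ta=-\tfrac12K^+,\qquad\partial_t(a-6\chi)=\tfrac12W,\qquad
\partial_th=-A^++[nV]^{TF}.
\end{equation}
No $U_-$ appears here, and $U_-$ has zero speed. So the block does not change
if we add multiples of $q$ to $U$ or multiply $U_-$ by a function of $r$. The
same holds for $C^i$ and $\cM^-$. We may thus drop undifferentiated $q$ and
$C^i$, and set the incoming fields to zero in lower order terms.

Suppose that, after this, a function $u$ obeys
$\partial_0^2u=c^2u''+m_0\partial_0u+m_1cu'$. Put $u^\pm=\partial_0u\pm cu'$.
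Then
\[
(\partial_0+c\partial_r)u^-=m_0\partial_0u
+(m_1-c'-\beta'+\beta c'/c)\,cu' .
\]
At the horizon the coefficient of $u^-$ on the right is
\begin{equation}
\label{rule}
b=\tfrac12(m_0-m_1-\eps).
\end{equation}

We begin with the constraints. In three dimensions their principal part is
$\partial_0\Theta\simeq0$, $\partial_0C\simeq2\alpha e^{4\phi}\cM$ and
$\partial_0\cM\simeq\alpha(D\Theta/3+e^{-4\phi}D^kD_kC/2)$. Thus angular
derivatives do not couple the components of $\cM^-$. For an angular
coordinate component $u=C^A$, Eq.~(\ref{prop}) gives
\[
m_0=\alpha K-\tfrac23\beta^k_{,k}-\beta[\ln(\alpha e^{4\phi}r^{-2})]'
=\tfrac{13}3\eps,\qquad
m_1=c[\ln(\alpha^2r^4e^{-4\phi})]'=\tfrac{28}3\eps ,
\]
so that $b=-3\eps$. In the radial sector
$\Sigma_{nn}=\tfrac23e^{-4\phi}\alpha r\,[C^r/(\alpha r)]'$, and at the
horizon Eq.~(\ref{prop}) gives
\begin{align*}
\partial_0\rho&=-c\cM_n'+\eps(-5\cM_n+\tfrac53\rho+\tfrac72\Sigma_{nn}),\\
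\partial_0\cM_n&=c(\tfrac13\rho+\Sigma_{nn})'
 +\eps(\cM_n-\tfrac13\rho+\tfrac{13}2\Sigma_{nn}),\\
\partial_0\Sigma_{nn}&=\tfrac43c\cM_n'
 -\eps(\tfrac{22}9\cM_n+\tfrac73\Sigma_{nn}).
\end{align*}
Here $\Theta=\rho+\frac34\Sigma_{nn}$ and
$\cM^\pm_n=\cM_n\pm(\rho/3+\Sigma_{nn})$. For $\Theta=\cM_n^+=0$ we have
$\rho=\cM_n=\cM_n^-/2$ and $\Sigma_{nn}=-4\cM_n/3$. The three lower order
terms are then $-8$, $-8$ and $2/3$ times $\eps\cM_n$. They combine to
$-3\eps\cM^-_n$, which proves the last claim.

Now differentiate Eq.~(\ref{Ueq}), use Eq.~(\ref{link}), and compare the
coefficients of $U_-'$ in the equation for $\cM^-$. The terms omitted in
Eq.~(\ref{link}) do not contribute, because $(\partial_0+c\partial_r)U$
contains no $U_-'$. The differentiation adds $(2\beta-1)'=-2\eps$ to the
diagonal. Hence the rows of $Z^-$ have $-\eps$ on the diagonal and no other
entry in the block.

The equation for $k$ does not contain $A_\perp$ or $h_\perp'$. For the
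diagonal entry of $K^-$ we set $U_+=Z^-=0$. This gives $a'=6\chi'=k$,
$A_{nn}=2k/3$ and $h_{nn}'=4k/3$. Then
$\delta(K_{ij}K^{ij})=2K_{nn}\delta K$ and
\[
\delta(D^iD_i\alpha)=\alpha D^iD_ia+c\alpha'(2a+2\chi-h_{nn})'
=\alpha D^iD_ia+c\alpha'a'.
\]
So for $u=a$ we find
\[
m_0=2\alpha K_{nn}-\beta\alpha'/\alpha-\alpha K-C_0/\alpha=-8\eps,\qquad
m_1=c[\ln(\alpha^2r^2)]'=5\eps ,
\]
and $b=-7\eps$. Finally, for $u=h_\perp$ we use the trace free part of
$\partial_\perp K^i_j=\alpha(R^i_j+\Sigma^i_j+KK^i_j)-D^iD_j\alpha$. It
gives the same $m_1$ and $m_0=\alpha K-\beta\alpha'/\alpha=2\eps$, so that
$b=-2\eps$. \hfill$\Box$

We will use the signs in Lemma~\ref{horizon} through the following fact. Let
$x=r-2M$, and consider a linear system with analytic coefficients of the form
\begin{equation}
\label{fuchs}
u_1'=O(1)u_1+O(1)u_2,\qquad xu_2'+Su_2=g\equiv O(1)u_1+O(x)u_2 ,
\end{equation}
where the eigenvalues of the constant matrix $S$ have positive real parts.
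{\it Every continuous solution is analytic and is determined by its value of
$u_1$ at the horizon.} Indeed, a bounded solution obeys
$u_2(x)=\int_0^1\tau^{S-1}g(\tau x)\,d\tau$. If $u_1(0)=0$, the supremum of
$|u|$ over $|x|\le x_0$ is therefore at most $Cx_0$ times itself, and so
$u=0$. For any $u_1(0)$ there is a power series solution, because $S+j$ is
invertible for all integers $j\ge0$. It converges because the singular point
is of the first kind.

Let $n_+$ be the number of incoming fields in the harmonic. For $\re s\ge0$
let $\mathcal N_s$ be the space of all $v\in X$ with $\cA v=sv$, with no
boundary condition imposed. By Lemma~\ref{horizon}, Eq.~(\ref{Ueq}) has the
form~(\ref{fuchs}) with $u_1=(q,U_+)$ and $u_2=U_-$. By Eq.~(\ref{qhor}),
$U_+$ at the horizon is determined by $q$ and $V$, which together have $n_+$
components. Hence the elements of $\mathcal N_s$ are analytic and
\begin{equation}
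\label{dimN}
\dim\mathcal N_s\le n_+ .
\end{equation}

\subsection{High frequencies and the filter}
\label{highfreq}

We call
\begin{equation}
\label{shell}
\partial_ty=\Lambda y'+By+\cK v,\qquad\partial_tz=\cK_0v,\qquad
y_+(R)=\cB v
\end{equation}
a {\it shell system} if it has the following properties. The diagonal matrix
$\Lambda$ has entries among $\beta$, $1$ and $2\beta-1$, and $B(r)$ is
smooth. The operator $\cK$ is compact, and $\cK_0$ and $\cB$ are bounded. The
block $B_{--}(2M)$ is triangular with diagonal entries less than $-\eps$.

By Lemma~\ref{horizon}, the linearized BSSN system is a shell system with
$B=B^U+\Lambda'$. So is $\cA_c$, if $y$ consists of the principal parts of
$(\Theta,\cM^\pm)$ and
$z=(\langle C\rangle,\langle\delta M\rangle,\langle\delta J\rangle)$. In both
cases $\cK$ maps boundedly into $H^1$. That differentiation improves the
redshift is known from~\cite{DR,Warnick}.

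For any shell system let $\cA$ be the right hand side of Eq.~(\ref{shell}),
defined for $\Lambda y'\in L^2$. Let $\cA_\infty$ be its restriction by the
boundary condition. Let $\cA_N$ be the operator defined by
Eq.~(\ref{discrete}) with $\cA v$ in place of $\hat\cR$.

Split $B=B_d+B_o$, where $B_d$ couples fields of equal speed. We choose the
weight such that, for some $\delta_0>0$,
\begin{equation}
\label{weight}
wB_d+B_d^\dagger w-(w\Lambda)'\le-2\delta_0w .
\end{equation}
For $y_+$ this holds for large $\gamma$, as in~\cite{Coron}, because the
speeds are positive. For $y_-$ it holds near the horizon, where
$-\Lambda'=2\eps$, once the constants in $w$ are chosen to make the
off-diagonal entries of the triangular block negligible. Away from the
horizon the Gaussian contributes $-2\gamma(r-2M)^2w/[M(r+2M)]$, which
dominates for large $\gamma$.

Integration by parts now gives
\begin{equation}
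\label{energy}
\re(\cA_Nv,v)+\frac NM\|Qy\|^2+\frac{|y(R_{in})|^2+|y(R)|^2}{C}
\le-\delta_0\|y\|^2+\re(B_oy+\cK v,y)+|z||\cK_0v|+C|\cB v|^2 .
\end{equation}
This also holds for $N=\infty$, without the filter term. In that case the
horizon gives no boundary term, because $|r-2M||y|^2$ tends to zero along a
sequence on each side. The weight does not control $B_o$. We therefore show
that fields of different speeds decouple at high frequency. This is an
instance of compensated compactness~\cite{Murat}, and the filter makes it
valid for the discrete problem. Numerical viscosity plays a similar role for
finite differences in~\cite{Tebou}.

\begin{lemma}
\label{compact}
For a shell system, consider a sequence of triples $(N,s,v)$ with $\re s\ge0$,
$\|v\|=1$ and $\|(s-\cA_N)v\|\to0$, where either $N\to\infty$ or $N=\infty$.
Then along a subsequence $s$ converges to an eigenvalue of $\cA_\infty$, and
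$v$ converges weakly to a non-zero eigenfunction.
\end{lemma}

{\it Proof.}
By Eq.~(\ref{energy}), $\re s$ and the boundary values of $y$ are bounded,
and $\|Qy\|\le CN^{-1/2}$. We first show that for all $\zeta\in H^1$
\begin{equation}
\label{weak}
s(y,\zeta)=(\Lambda y'+By+\cK v,\zeta)
-\zeta_+^\dagger w\Lambda(y_+-\cB v)\big|_R+o(1)\|\zeta\|_{H^1}.
\end{equation}
For $N=\infty$ this is clear. For finite $N$ we use the standard
estimates~\cite{Canuto} $\|(1-\Pi_N)\zeta\|\le CN^{-1}\|\zeta\|_{H^1}$ and,
for polynomials $u$ of degree $N$,
\begin{equation}
\label{inverse}
\|u'\|\le CN^2\|u\|,\qquad\|(r-R_{in})(R-r)u'\|\le CN\|u\|,\qquad
\sup|u|\le CN\|u\| .
\end{equation}
Testing Eq.~(\ref{discrete}) with $\Pi_N\zeta$ gives Eq.~(\ref{weak}) up to
three errors.

The first is the filter term $(N/M)(Qy,Q\zeta)$, which is at most
$CN^{-1/2}\|\zeta\|_{H^1}$.

The second is the product of $(1-\Pi_N)(\Lambda y'+By+\cK v)$ with
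$(1-\Pi_N)\zeta$. It suffices to show that
$\|(1-\Pi_N)\Lambda y'\|=o(N)$. The contribution of $\Pi_{N_1}y$ is
exponentially small, since $\Lambda$ is analytic and so is exponentially
close to a polynomial of degree $N-N_1$. For $Qy$ we write $\Lambda$ as a
linear function plus a bounded multiple of $(r-R_{in})(R-r)$. The linear part
is annihilated by $1-\Pi_N$. The rest contributes at most
$CN\|Qy\|\le CN^{1/2}$.

The third is a bounded multiple of $(1-\Pi_N)\zeta$ at $R$. To estimate it,
take one component and map the interval to $-1\le x\le1$. In terms of
Legendre polynomials, $d=\frac12(P_N+P_{N+1})'$ satisfies $\int ud=u(1)$ for
all $u$ of degree $N$, and $(1-x)d=\frac12(N+1)(P_N-P_{N+1})$. Let $\zeta_1$
be the remainder of the Legendre series of $\zeta$ after degree $N$, and let
$\zeta_2=\Pi_N\zeta_1$. Then $(1-\Pi_N)\zeta=\zeta_1-\zeta_2$ and
\[
\zeta_1(1)=\tfrac12\int(P_N+P_{N+1})\zeta',\qquad
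w(1)\zeta_2(1)=\int[w-w(1)]\,d\,(\zeta_1-\zeta_2).
\]
Since $\|P_N\|\le CN^{-1/2}$, both are at most $CN^{-1/2}\|\zeta\|_{H^1}$.
This proves Eq.~(\ref{weak}).

Pass to a weakly convergent subsequence. After an integration by parts, the
right hand side of Eq.~(\ref{weak}) is at most $C\|\zeta\|_{H^1}$, and $sz$
is bounded. So the weak limit is zero if $|s|\to\infty$. If $s$ converges,
Eq.~(\ref{weak}) with $\zeta(R_{in})=0$ and $\zeta_-(R)=0$ shows that the
limit satisfies the eigenvalue equation and the boundary condition. It
remains to exclude the weak limit zero.

Suppose that the limit is zero. Then $z$, $\cK v$ and $\cB v$ tend to zero,
and $Y(r)=\int_{R_{in}}^ry$ tends to zero uniformly. In Eq.~(\ref{weak}) take
a $\zeta$ with the single component $\zeta_\mu=w_\mu^{-1}\int_r^R\theta$.
After integration by parts we obtain, for all $\theta\in L^2$,
\begin{equation}
\label{anti}
\Big|\int(sY_\mu-\Lambda_\mu y_\mu)\bar\theta\Big|
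\le C\sup_r\Big|\int_r^R\theta\Big|+o(1)\|\theta\| .
\end{equation}
In particular $sY$ is bounded in $L^2$. The choice $\zeta_\mu=w_\mu^{-1}$
shows that $sY(R)$ is bounded. Let $g$ be smooth and real. For
$\theta=gy_\nu$ the right hand side of Eq.~(\ref{anti}) tends to zero. We
subtract the complex conjugate relation with $\mu$ and $\nu$ exchanged, and
find
\[
\int g(\Lambda_\mu-\Lambda_\nu)y_\mu\bar y_\nu
=s\int g(Y_\mu\bar Y_\nu)'-2\re s\int gy_\mu\bar Y_\nu+o(1).
\]
The second term on the right tends to zero. So does the first after an
integration by parts, because $sY_\mu$ is bounded and $Y_\nu\to0$. The three
speeds are distinct at every $r$, and thus $(B_oy,y)\to0$. Now
Eq.~(\ref{energy}) gives $\|y\|\to0$, which contradicts $\|v\|=1$.
\hfill$\Box$

Lemma~\ref{compact} has two consequences for any shell system.

(i) {\it For $\re s\ge0$ the operator $s-\cA_\infty$ is Fredholm of index
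zero, and there are only finitely many eigenvalues in this half plane.} By
the lemma there is no singular sequence, so the operator is semi-Fredholm and
its index does not depend on $s$~\cite{Kato}. For large real $s$ we can
invert $s-\Lambda\partial_r$ by integrating along characteristics, starting
from $R$ for $y_+$ and from the horizon for $y_-$. The solution is bounded by
$C/s$ times the source plus $Cs^{-1/2}|y_+(R)|$. A Neumann series takes care
of the remaining terms, so the index is zero. The eigenvalues are isolated
and of finite multiplicity by the analytic Fredholm theorem, and bounded by
the lemma. It follows that $s-\cA$, without boundary condition, has index
$n_+$.

(ii) {\it If $\cA_\infty$ has no eigenvalue with $\re s\ge0$, then}
\begin{equation}
\label{resolvent}
\|(s-\cA_N)^{-1}\|\le C\qquad\mbox{for }\re s\ge0,\quad N_0\le N\le\infty .
\end{equation}
Otherwise there would be a sequence as in the lemma.

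For BSSN we can combine (i) with Eq.~(\ref{dimN}). This yields
\begin{equation}
\label{onto}
s-\cA\ \mbox{ maps onto }X\quad\mbox{and}\quad\dim\mathcal N_s=n_+
\qquad\mbox{for }\re s\ge0 .
\end{equation}

\subsection{Gravitational and gauge modes}

The reflection coefficient of the condition $\Psi_0=0$ exceeds one at low
frequencies~\cite{Buchman}. Its mode stability therefore does not follow from
conservation of energy alone. Let $n_g$ be the number of gauge conditions in
Eq.~(\ref{bc}), which is two for $l=0$ and four otherwise.

\begin{lemma}
\label{modes}
Let $R\ge6M$ and $\re s\ge0$. Every $v\in\mathcal N_s$ with $\cC v=0$ and
$\Psi(R)=0$ is pure gauge. These $v$ form a space of dimension at most $n_g$.
\end{lemma}

{\it Proof.}
Such a $v$ gives an analytic solution of the linearized vacuum equations with
$\delta M=\delta J=0$. For $l<2$ it is therefore pure gauge. For $l\ge2$ it
is pure gauge if its Zerilli and Regge-Wheeler functions
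vanish~\cite{Sarbach}. By analyticity it suffices to show this for $r>2M$.

Let $f=1-2M/r$, and let a dot denote $d/dr_*=f\,d/dr$. In Schwarzschild time
the radial part $\psi$ of either function is $(r/2M-1)^{2Ms}$ times a
function that is smooth at the horizon. It obeys
$\ddot\psi=(s^2+\cV_\pm)\psi$, with the upper sign for even parity. Both
potentials are positive, and $\cV_-=f[l(l+1)/r^2-6M/r^3]$. With
$L=(l-1)(l+2)$ we put
\[
s_*=\frac{L(L+2)}{12M},\qquad\cU=\frac{6Mf}{r(Lr+6M)},\qquad
\cW_-=\frac{2(r-3M)}{r^2},\qquad\cW_+=\cW_--2\,\cU .
\]
Then $\cV_\pm=\cU^2+2s_*\cU\pm\dot\cU$ and $\dot\cU=\cU(\cU-\cW_-)$.

By Eq.~(22) of~\cite{Buchman}, the even and odd parts of $\Psi_0$ are
non-zero multiples of the second derivatives, along affinely parametrized
outgoing null rays, of $(Lr+6M)\psi e^{st}$ and $r\psi e^{st}$. With the wave
equation they become non-zero multiples of
\begin{equation}
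\mathcal Y_\pm[\psi]=\cV_\pm\psi+(2s+\cW_\pm)(\dot\psi+s\psi).
\end{equation}
Suppose that $\psi\not\equiv0$. We have $\cW_\pm(R)>0$. So the boundary
condition implies $\psi(R)\ne0$ and
\begin{equation}
\label{robin}
\frac{\dot\psi}{\psi}=-s-\frac{\cV}{2s+\cW},\qquad
\frac{d|\psi|^2}{dr_*}\le0\qquad\mbox{at }r=R .
\end{equation}
With $\nu=-\re s^2$, the wave equation gives
\begin{equation}
\label{convex}
d^2|\psi|^2/dr_*^2\ge2(\cV-\nu)|\psi|^2 .
\end{equation}
If $\nu\le0$, then $|\psi|^2$ is convex, and it is bounded as
$r_*\to-\infty$. Its derivative at $R$ is then positive, which contradicts
Eq.~(\ref{robin}).

Thus $\nu>0$ and $s$ is not real. In even parity we apply Chandrasekhar's
transformation~\cite{Chandra}, $\psi_-=\dot\psi-(s_*+\cU)\psi$. It gives a
solution of the odd equation with the same behavior at the horizon. This
solution is non-zero, because
$\dot\psi_-+(s_*+\cU)\psi_-=(s^2-s_*^2)\psi$. The identities for $\cU$ give
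$\mathcal Y_-[\psi_-]=(s-s_*)\mathcal Y_+[\psi]$. So we need only consider
$\cV=\cV_-$. We write $\cV_R=\cV(R)$.

The flux $\re(\bar s\bar\psi\dot\psi)$ is non-negative at the horizon. Its
derivative is $\re s\,[|\dot\psi|^2+(|s|^2+\cV)|\psi|^2]\ge0$, so it is
non-negative at $R$. By Eq.~(\ref{robin}) this means
\[
|s|^2\le\cV_R\frac{2\nu-\cW\re s}{|2s+\cW|^2}\le\frac{\nu\cV_R}{2|s|^2}.
\]
Since $\nu\le|s|^2$, we conclude that $\nu\le\cV_R/2$.

The derivative of $\cV$ has the sign of
$-l(l+1)r^2+[3l(l+1)+9]Mr-24M^2$. Hence $\cV$ has a single maximum outside
the horizon, and it lies at $r<6M$. Moreover
$\cV(3M)\ge\cV(6M)\ge\cV_R$, so that $\cV\ge\cV_R$ on $[3M,R]$. Let $r_1<3M$
be the point where $\cV=\nu$. By Eqs.~(\ref{robin}) and (\ref{convex}),
$|\psi|^2$ is non-increasing on $[r_1,R]$, and
\begin{equation}
\label{slope}
d|\psi|^2/dr_*\le-\cV_R|\psi(R)|^2\,[r_*(R)-r_*]\qquad\mbox{on }[3M,R].
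\end{equation}
The quantity $\mathcal E=|\dot\psi-s\psi|^2-\cV|\psi|^2$ vanishes at the
horizon and obeys
\[
\dot{\mathcal E}=-\dot\cV|\psi|^2
-2\re s\,\big(|\dot\psi-s\psi|^2+\cV|\psi|^2\big)\le-\dot\cV|\psi|^2 .
\]
Hence $\mathcal E(r_1)\le0$. We integrate the derivative of
$\mathcal E+(\cV-\nu)|\psi|^2$ from $r_1$ to $R$ and use Eq.~(\ref{slope}).
With $\Delta=r_*(R)-r_*(3M)$ this gives
\[
-\nu|\psi(R)|^2\le\int_{r_1}^R(\cV-\nu)\,d|\psi|^2
\le-\tfrac14\cV_R^2\Delta^2|\psi(R)|^2 .
\]
It follows that $\cV_R\Delta^2\le2$. But for $R\ge6M$ we have
$\cV_R\ge10/(3R^2)$ and $\Delta\ge R-3M+2M\ln4\ge0.96R$, so that
$\cV_R\Delta^2>3$. This contradiction proves the first claim.

Thus $v$ is generated by a smooth vector field
$\xi=T\partial_t+\xi^i\partial_i$ in the same harmonic. The lapse condition
is equivalent to $\Box t=C_0/\alpha^3$, and the shift is frozen. Linearizing
both conditions we find
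\begin{equation}
\label{gauge}
\Box T=\alpha^{-3}(3C_0\partial_0T+C_0'\xi^r),\qquad
\partial_\perp\xi^i=\alpha^2D^iT-\beta^i\partial_0T .
\end{equation}
For $u=T$ we have $m_0=\alpha K-\beta\alpha'/\alpha-3C_0/\alpha=-4\eps$ and
$m_1=5\eps$, so Eq.~(\ref{rule}) gives $b=-5\eps$. For $\xi\propto e^{st}$,
Eq.~(\ref{gauge}) therefore has the form~(\ref{fuchs}) with
$u_1=(T,T^+,\xi^i)$ and $u_2=T^-$. At the horizon $T^+=sT$. So these
solutions are determined by the $n_g$ values of $T$ and $\xi^i$ there.

In general $(\partial_t-s)\xi$ need not vanish, but it is a Killing field. If
the harmonic contains $n_K$ Killing fields, the admissible $\xi$ thus form a
space of dimension at most $n_g+n_K$. The Killing fields are time
independent, so they belong to this space, and they give $v=0$. This proves
the second claim. \hfill$\Box$

\subsection{The feedback}

We now use a classical method of control theory, which reduces stabilization
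to the finitely many non-decaying modes~\cite{Triggiani}.

\begin{lemma}
\label{control}
Divide the boundary conditions of a real shell system into controlled and
fixed ones. Suppose that for every $s$ with $\re s\ge0$, the operator $s-\cA$
maps the fields that obey the fixed conditions onto the whole space. Then
there is a real bounded $F$ such that, with $Fv$ added to the right hand side
of the controlled conditions, no eigenvalue has $\re s\ge0$.
\end{lemma}

{\it Proof.}
Let $\pi v$ be the coordinates, in a real basis, of the spectral projection
of $\cA_\infty$ that belongs to $\re s\ge0$. By (i) this is a finite vector,
and $\pi\cA_\infty=A_u\pi$ for a matrix $A_u$. The map $\pi\cA-A_u\pi$
vanishes on fields that obey all boundary conditions. So there is a matrix
$B_u$ such that
\begin{equation}
\label{finite}
\pi\cA v=A_u\pi v+B_u\,(y_+(R)-\cB v)_{\rm controlled}
\end{equation}
whenever $v$ obeys the fixed ones. Suppose that a row vector $e$ satisfies
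$eA_u=se$ and $eB_u=0$, with $\re s\ge0$. Then $e\pi(s-\cA)v=0$ for all these
$v$, and so $e=0$ by hypothesis. By the Hautus test~\cite{Hautus} the pair
$(A_u,B_u)$ is controllable.

Following Bass~\cite{Armstrong} we set
\begin{equation}
\label{gain}
F=-B_u^T\Xi^{-1}\pi,\qquad\mbox{where}\qquad
(A_u+M^{-1})\Xi+\Xi(A_u+M^{-1})^T=B_uB_u^T .
\end{equation}
Controllability makes $\Xi$ positive definite. The matrix
$A_F=A_u-B_uB_u^T\Xi^{-1}$ obeys $A_F\Xi+\Xi A_F^T\le-2\Xi/M$, so its
eigenvalues have negative real parts. Let $v$ be an eigenfunction of the new
problem with $\re s\ge0$. Equation~(\ref{finite}) gives $s\pi v=A_F\pi v$,
and hence $\pi v=0$. Then $v$ is an eigenfunction of $\cA_\infty$ whose
spectral projection vanishes, so $v=0$. \hfill$\Box$

We apply the lemma twice. The first application is to $\cA_c$, with all its
boundary conditions controlled. For this we note that $\cC$ maps $X$ onto the
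state space of $\cA_c$. To see it, take $\delta g_{ij}=4\chi g_{ij}$ and
$\delta K_{ij}=[D_{(i}\omega_{j)}]^{TF}$. Prescribing $\rho,\cM\in L^2$ then
gives a second order system of ordinary differential equations for
$(\chi,\omega)$ with invertible leading coefficient. It has a solution in
$H^2$. Next we choose $G$ to obtain any $C\in H^1$. Finally we add linearized
Kerr data to adjust $\langle\delta M\rangle$ and $\langle\delta J\rangle$.
Since $(s-\cA_c)\cC=\cC(s-\cA)$, Eq.~(\ref{onto}) shows that $s-\cA_c$ is
onto. Lemma~\ref{control} now provides $F_c$.

The second application is to BSSN. The gauge conditions are controlled, and
the other $n_+-n_g$ conditions in Eq.~(\ref{bc}), including $F_c$, are fixed.
Let $v\in\mathcal N_s$ obey the fixed conditions. Then $\cC v$ solves the
eigenvalue problem of the stabilized constraint system, so $\cC v=0$. By
Lemma~\ref{modes} these $v$ form a space of dimension at most $n_g$. Since
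$\dim\mathcal N_s=n_+$, the fixed conditions are linearly independent on
$\mathcal N_s$. By Eq.~(\ref{onto}) we can solve $(s-\cA)v=g$ for any
$g\in X$, and we can then add an element of $\mathcal N_s$ to satisfy the
fixed conditions. So Lemma~\ref{control} provides $F_g$.

With these feedbacks, Eq.~(\ref{resolvent}) holds for each of the finitely
many harmonics with $l\le l_{max}$.

\subsection{Time stepping and the non-linear terms}

We first turn Eq.~(\ref{resolvent}) into decay, by the argument behind the
Gearhart-Pr\"uss theorem~\cite{Pruss}. By Eq.~(\ref{energy}) we have
$\re(\cA_Nv,v)\le(C_1-1)\|v\|^2$ for some $C_1\ge1$. So
$e^{t(\cA_N-C_1)}v$ has norm at most $\|v\|$ in $L^2(0,\infty)$. On the
imaginary axis we write
\[
(s-\cA_N)^{-1}=[1+C_1(s-\cA_N)^{-1}](s+C_1-\cA_N)^{-1}.
\]
Plancherel's theorem and Eq.~(\ref{resolvent}) then give
$\int_0^\infty\|e^{t\cA_N}v\|^2dt\le C\|v\|^2$. Hence
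\begin{equation}
\|v\|_*^2=\|v\|^2+2C_1\int_0^\infty\|e^{t\cA_N}v\|^2dt
\end{equation}
defines a Hilbert norm that is equivalent to $\|v\|$, uniformly in $N$. In
this norm $\re(\cA_Nv,v)_*\le-\|v\|^2$.

The linearization $\hat\cA_N$ of Eq.~(\ref{discrete}) differs from $\cA_N$
only by the radial interpolation. The coefficients of $\cA$ are analytic, and
the grid resolves about $N/2$ more degrees than $v$ contains. So
$\|\hat\cA_N-\cA_N\|$ is exponentially small in $N$. Together with
Eq.~(\ref{inverse}), this shows that for large $N$ the numerical range of
$\hat\cA_N$ in the new norm lies in a set
\[
\re s\le-4\delta,\qquad|s|\le CN^2,
\]
with $\delta>0$ independent of $N$.

A linear Runge-Kutta step applies $\mathcal P(\Delta t\hat\cA_N)$, where
$\mathcal P(\tau)=\sum_{j=0}^4\tau^j/j!$. Near $\tau=0$ we have
$|\mathcal P|\le1$ on the imaginary axis and
$\partial|\mathcal P|^2/\partial\re\tau\ge1$. Thus
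$|\mathcal P(\tau)|^2\le e^{\re\tau}$ for small $\tau$ with $\re\tau\le0$. By
the theorem of Crouzeix and Palencia~\cite{Crouzeix}, the norm of a
polynomial in a matrix is at most $1+\sqrt2$ times its supremum on the
numerical range. (Its use for Runge-Kutta methods follows
Tadmor~\cite{Tadmor23}.) For $\Delta t\le c_0N^{-2}$ with small $c_0$ we
obtain
\begin{equation}
\|\mathcal P(\Delta t\hat\cA_N)^j\|\le C_2e^{-2\delta t_j}.
\end{equation}

It remains to estimate the non-linear terms for $\|v\|\le1$. The fields $q$,
$\partial q$ and $p$ are bounded pointwise by $C\|v\|$. By
Eq.~(\ref{inverse}), $\partial^2q$ and $\partial p$ are bounded by $CN\|v\|$.
These highest derivatives occur only in the equations for $p$, and there only
linearly. So $\cR(v)-\cA v$ is bounded pointwise by $C\|v\|^2$ in the
equations for $q$, and by $CN\|v\|^2$ in those for $p$. Chebyshev
interpolation is uniformly bounded from the maximum norm to $L^2$, and each
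derivative in the norm~(\ref{norm}) costs a factor $N^2$. The non-linear part
of Eq.~(\ref{discrete}) therefore has norm at most $CN^4\|v\|^2$.

As long as $N^4\|v_j\|$ is small, the Runge-Kutta stages have norm at most
$C\|v_j\|$. One step then differs from the linear step by at most
$\Delta t\,(C_3N^4\|v_j\|^2+\eta)$, and so
\[
\|v_j\|\le C_2e^{-2\delta t_j}\|v_0\|
+C_2\Delta t\sum_{i<j}e^{-2\delta(t_j-t_{i+1})}
\big(C_3N^4\|v_i\|^2+\eta\big).
\]
Take $C=2C_2(1+1/\delta)$ in Eq.~(\ref{bound}), and assume that this bound
holds for all $i<j$. The terms with $\|v_0\|$ and $\eta$ contribute at most
half of the bound for $j$. Since $N^4\|v_i\|\le Cc_0$, the quadratic terms
contribute at most the other half if $c_0$ is small. Theorem~\ref{main}
follows by induction. \hfill$\Box$

\section{Discussion}
\label{discussion}

We have shown that the second order BSSN system, with the gauge of T09, can
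evolve an excised Schwarzschild black hole by a pseudospectral method for an
unlimited time. The outer boundary does not have to be moved out. Any
$R_{out}\ge6M$ will do, which includes all black hole domains used in T09.
Errors do not accumulate, and no constraint damping or gauge driver has to be
added to the equations.

The feedback leaves the physical content of the linearized problem alone.
Equation~(\ref{resolvent}) with $N=\infty$, together with
Eq.~(\ref{energy}), shows that for $l\le l_{max}$ this problem is well posed
and exponentially stable. Since $\cC v$ solves the homogeneous constraint
system, it stays zero if it is zero initially. For such data the
conditions~(\ref{bc}) reduce to $\Psi_0=0$ and a choice of gauge. Note that
the mass and the vanishing spin are parameters of the boundary conditions.
Data with a slightly different mass are driven back to $M$ by a transient
constraint violation. Some mechanism of this kind is necessary for decay,
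because $\delta M$ and $\delta J$ are conserved whenever the constraints
hold.

The result has limitations. It concerns a neighborhood of one known solution,
and the size $N^{-4}$ that we obtain for this neighborhood shrinks with the
resolution. The constants depend on $R_{in}$, $R_{out}$ and $l_{max}$, and we
have not estimated them. In particular we claim nothing about
$l_{max}\to\infty$ or about the non-linear continuum problem. We have also
not computed the feedbacks. By Eq.~(\ref{gain}) this requires the
non-decaying modes of two radial eigenvalue problems for each $l$, and it has
to be done only once for a given domain. Carrying out this computation and
measuring the decay rate in a code is the natural next step.

\end{document}
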